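# Which multiparameter persistence modules have a generalized persistence diagram?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clause, Kim and Mémoli proved that the generalized rank invariant of a finitely presented $\mathbb R^d$-module is Möbius invertible for $d\le 2$, and that this can fail for $d\ge3$. We give a finite necessary and sufficient criterion in every dimension. For $d\ge3$ we deduce that invertible modules are nowhere dense in the interleaving distance and that invertibility is coNP-complete. We also show that, for $d\ge 3$, equality of generalized rank invariants is undecidable over $\mathbb Q$. Finally, we answer their question about $\mathbb Z^d$-modules.

## 1. Introduction

All modules are pointwise finite-dimensional over a field $k$. For a subset $X$ of a poset, $\langle X\rangle$ denotes its order-convex hull. An *interval* is a nonempty connected convex subset. The generalized rank $\operatorname{rk}_M(I)$ is the rank of $\varprojlim M|_I\to\varinjlim M|_I$ [KM]. The *generalized rank invariant* (GRI) is the function $\operatorname{rk}_M$ on all intervals.

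Following [CKM], call $M$ (Möbius) *invertible* if there is an integer-valued function $\operatorname{dgm}_M$ on intervals such that, for every interval $I$,
$$\operatorname{rk}_M(I)=\sum_{J\supseteq I}\operatorname{dgm}_M(J), \tag{1}$$
with only finitely many nonzero terms. This *diagram* is unique when it exists. Its existence is equivalent to that of a rank decomposition over intervals in the sense of [BOO]; see [CKM, §§3.1–3.2].

### Previous results

The best results I know are those of Clause, Kim and Mémoli [CKM, §§3.3–3.5]. For finitely presented $\mathbb R^d$-modules they prove:

- If $d\le2$, every module is invertible.
- For each $d\ge3$, some module is not invertible.
- When the diagram exists, it is supported on unions of blocks of the grid of a minimal presentation.

They leave open the $\mathbb Z^d$ analogue of the third statement. Their results give no finite test for invertibility when $d\ge3$.

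Dey, Kim and Mémoli [DKM] compute two-parameter generalized ranks along boundary zigzags. Dey and Xin [DX] unfold general finite posets to zigzags, where the rank can increase. Bauer and Scoccola [BS] prove that interval-decomposable modules are nowhere dense for $d\ge2$.

### New results

Let $M$ be a finitely presented $\mathbb R^d$-module. Choose a finite product grid $Q$ containing the grades of a presentation, and put $N=M|_Q$. Let $P$ be the orthant above $\min Q$, and let $\pi:P\to Q$ round down. Then $M$ vanishes outside $P$, and $M|_P\cong\pi^*N$. We identify $Q$ with a box in $\mathbb Z^d$.

A *walk* $\gamma=(q_0,\dots,q_m)$ in $Q$ is a sequence whose consecutive terms are comparable. It is a *unit walk* if consecutive terms are *adjacent*, that is, differ by some $\pm e_i$. Write $\operatorname{rk}_N(\gamma)$ for the number of full bars of the zigzag module $N_{q_0}\leftrightarrow\dots\leftrightarrow N_{q_m}$.

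Write $p\ll q$ if $p_i<q_i$ for every $i$. A set or walk is *achronal* if it contains no pair $p\ll q$.

**Theorem 1.** *For every $d\ge1$ and every field, the following are equivalent.*

- **(a)** *$M$ is invertible.*
- **(b)** *$\operatorname{rk}_M(I)=\operatorname{rk}_N\langle\pi I\rangle$ for every interval $I\subseteq P$.*
- **(c)** *$\operatorname{rk}_N(\gamma)=\operatorname{rk}_N\langle\gamma\rangle$ for every achronal walk $\gamma$ in $Q$.*
- **(d)** *The equality in (c) holds for every achronal unit walk with at most $2|Q|$ steps.*

*In that case $\operatorname{dgm}_M(\pi^{-1}J)=\operatorname{dgm}_N(J)$ for intervals $J\subseteq Q$, and $\operatorname{dgm}_M$ vanishes elsewhere.*

The equivalence of (a) and (b), with the last sentence, reformulates the third result of [CKM]. We give a short proof that also covers $\mathbb Z^d$. The new content is the equivalence with (c) and (d). Theorem 1 also implies the first two results of [CKM]; see §§6–7.

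The defect $\operatorname{rk}_N(\gamma)-\operatorname{rk}_N\langle\gamma\rangle$ is nonnegative and additive in $N$. So Theorem 1 shows that *direct summands of invertible finitely presented $\mathbb R^d$-modules are invertible*.

**Theorem 2.** *For $d\ge3$, the invertible modules are nowhere dense among finitely presented $\mathbb R^d$-modules with the interleaving distance.*

**Theorem 3.** *Fix $d\ge3$, and let $k$ be a fixed finite field or $\mathbb Q$. Deciding from a finite presentation with integer grades whether an $\mathbb R^d$-module is invertible is coNP-complete.*

**Theorem 4.** *Fix $d\ge3$ and $k=\mathbb Q$. No algorithm decides from two such presentations whether the modules have the same GRI.*

Consequently, no algorithm can encode the GRIs of all these modules by finite words that agree exactly when the GRIs agree. For invertible modules, the diagram is such an encoding.

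**Theorem 5.** *Let $M$ be a finitely presented $\mathbb Z^d$-module. Let $Q$ consist of all integer points of a box containing the grades of a presentation. Then (a) and (b) are equivalent, and they imply the last sentence of Theorem 1. For every $d\ge3$, that sentence can fail for an invertible $\mathbb Z^d$-module if $Q$ is instead the grid of a minimal presentation.*

This answers the question in [CKM] negatively and supplies a corrected statement. I do not claim a finite necessary and sufficient test over $\mathbb Z^d$.

## 2. Ranks as pairings

Let $V$ be a module over a connected poset $X$. Let $S(X)=\varprojlim V$ be its space of *sections*. Let $S^*(X)=(\varinjlim V)^*$ be its space of *cosections*, that is, compatible families of functionals. The number $(t,s)=t_x(s_x)$ is independent of $x$, and the rank of this pairing is the generalized rank of $V$.

Call a section or cosection *null* if it pairs to zero with everything. The quotients $E(X)$ and $E^*(X)$ by the null elements are dual spaces of dimension $\operatorname{rk}V$. Representatives of dual bases split off a constant summand $k_X^{\operatorname{rk}V}$ of $V$.

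**Lemma 6.** *Let $f:Y\to X$ be a monotone map of connected posets. Then $\operatorname{rk}f^*V\ge\operatorname{rk}V$. If equality holds, pullback induces isomorphisms $E(X)\cong E(Y)$ and $E^*(X)\cong E^*(Y)$.*

*Proof.* Choose $s_1,\dots,s_r$ and $t_1,\dots,t_r$ on $X$ with $(t_i,s_j)=\delta_{ij}$, where $r=\operatorname{rk}V$. Their pullbacks satisfy the same equations, which gives the inequality. In the case of equality, the pullbacks represent bases of $E(Y)$ and $E^*(Y)$. The pullback of a null element is orthogonal to the opposite basis, so it is null. ∎

We view a walk $\gamma$ as a monotone map from a zigzag poset $Z_\gamma$ on $\{0,\dots,m\}$. Zigzag modules are sums of interval modules [G], and $\operatorname{rk}_N(\gamma)=\operatorname{rk}\gamma^*N$. Lemma 6 gives
$$\operatorname{rk}_N(\gamma)\ge\operatorname{rk}_N\langle\gamma\rangle,\qquad \operatorname{rk}_M(I)\ge\operatorname{rk}_N\langle\pi I\rangle. \tag{2}$$
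Call $\gamma$ *good* if the first inequality is an equality, and *bad* otherwise. Walks with at most one step are good.

The hull of an achronal set is achronal. Deleting stationary steps and replacing steps by saturated chains changes neither the rank nor the hull of a walk. So we may always pass to unit walks.

**Lemma 7.** *A null section along a walk is the sum of a null section vanishing at the first vertex and a null section vanishing at the last. The same holds for cosections.*

*Proof.* Decompose the zigzag module into interval modules. A null element has zero component in each full bar. Every other bar misses at least one end. An element that vanishes at some vertex is null. ∎

Finally, we may work over $P$ in place of $\mathbb R^d$ or $\mathbb Z^d$. A diagram of $M|_P$ extends by zero to a diagram of $M$. Conversely, every interval in the support of $\operatorname{dgm}_M$ lies in a maximal such interval. That interval has nonzero rank by (1), so it lies in $P$.

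## 3. The equivalence of (a) and (b), and Theorem 5

In both Theorem 1 and Theorem 5, $\pi$ is a product of monotone surjections $\pi_i:P_i\to Q_i$ of chains. Each fibre of each $\pi_i$ either is a singleton or has no largest element. This is all we use.

**(b) implies (a).** Since $Q$ is finite, $\operatorname{dgm}_N$ exists by classical Möbius inversion. The fibres of $\pi$ are connected and $\pi$ has a monotone right inverse. Hence $\pi^{-1}J$ is an interval whenever $J$ is. By (b),
$$\operatorname{rk}_M(I)=\sum_{J\supseteq\pi I}\operatorname{dgm}_N(J)=\sum_{\pi^{-1}J\supseteq I}\operatorname{dgm}_N(J).$$
This proves (a) and the formula for the diagram.

**(a) implies (b).** For finite connected $F\subseteq P$, put $\rho(F)=\operatorname{rk}_M\langle F\rangle$. It suffices to prove
$$\rho(F)\le\operatorname{rk}_N\langle\pi F\rangle. \tag{3}$$
Indeed, every interval $I$ contains such an $F$ with $\pi F=\pi I$, and $\operatorname{rk}_M(I)\le\rho(F)$.

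We induct on the sum over $i$ of the number of distinct $i$-th coordinates of points of $F$. Suppose first that no fibre of any $\pi_i$ contains two of these coordinates. Then $\pi$ has a monotone right inverse $\sigma$ with $\sigma\pi F=F$. It maps $\langle\pi F\rangle$ into $\langle F\rangle$, and Lemma 6 gives (3).

Otherwise some fibre $C$, say of $\pi_1$, contains at least two coordinates. Let $u<v$ be the two largest. For $u\le x\le y$ in $C$, form the connected set $F(x,y)$ by replacing the first coordinates $u,v$ with $x,y$ respectively. Fix $p\in F$ with $p_1=u$. The set $F^+(x,y)=F(x,y)\cup\{p\}$ is also connected.

For $x<y$, consider the map of $P$ that sends first coordinates in $[u,x]$ to $u$, sends those in $C\cap(x,\infty)$ to $v$, and changes nothing else. It is monotone, preserves $\pi$, and maps $F^+(x,y)$ onto $F$. Lemma 6 gives $\rho(F)\le\rho(F^+(x,y))$.

Only finitely many intervals $J_1,\dots,J_l$ in the support of $\operatorname{dgm}_M$ contain $p$. Colour each $x$ in the infinite set $C\cap[u,\infty)$ by
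$$\{(j,f): f\in F,\ (x,f_2,\dots,f_d)\in J_j\}.$$
Choose $x<y$ of the same colour. Then $F^+(x,y)$ and $F^+(x,x)$ lie in the same intervals $J_j$. By (1),
$$\rho(F)\le\rho(F^+(x,y))=\rho(F^+(x,x))\le\rho(F(x,x)).$$
The set $F(x,x)$ has fewer distinct coordinates than $F$ and the same image under $\pi$. This proves (3). ∎

**The counterexample in Theorem 5.** For $d\ge3$, consider the hexagon
$$Z=\{e_1,e_2,e_3,\ e_1+e_2,\ e_2+e_3,\ e_1+e_3\}\subset\mathbb Z^d.$$
Let $H$ be $k^2$ on $Z$ and zero elsewhere. Its map on $e_1<e_1+e_2$ swaps the two basis vectors, and its other five maps are identities.

Put $M(x)=H(\lfloor x_1/2\rfloor,x_2,\dots,x_d)$. Its support $D$ is finite, so $M$ is finitely presented. Möbius inversion over the intervals contained in $D$ shows that $M$ is invertible.

The set $I=D\setminus\{2e_1,\,3e_1+e_2\}$ is the hull of the following walk, with trailing zeros omitted:
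$$(3,0,0)<(3,0,1)>(0,0,1)<(1,1,1)>(0,1,0)<(2,1,0).$$
The swap does not occur in $M|_I$, so $\operatorname{rk}_M(I)=2$. Sections over $D$ are fixed by the swap, so $\operatorname{rk}_M(D)\le1$.

All grades of a minimal presentation of $M$ have even first coordinate. So any union of blocks of its grid that contains $I$ also contains $D$. If the diagram were supported on such unions, (1) would give $\operatorname{rk}_M(I)=\operatorname{rk}_M(D)$. This proves Theorem 5. ∎

## 4. Condition (c) implies (b)

We compute limits on a lower boundary. This is the usual cofinality argument, used for two parameters in [DKM]. For a finite interval $I\subset\mathbb Z^d$, put
$$\partial I=\{x\in I:\text{no }y\in I\text{ satisfies }y\ll x\}.$$
This set is convex and achronal. Write $\mathbf 1=(1,\dots,1)$.

**Lemma 8.** *The set $\partial I$ is connected, and every section over $\partial I$ of an $I$-module extends to $I$.*

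*Proof.* For $y\in I$, let $n(y)$ be the largest integer with $y-n(y)\mathbf1\in I$. By convexity, $r(y)=y-n(y)\mathbf1$ lies in $\partial I$. Also, $r$ fixes $\partial I$.

If $y$ and $y+e_i$ lie in $I$, convexity gives $n(y+e_i)-n(y)\in\{0,1\}$. So $r(y+e_i)-r(y)$ is $e_i$ or $e_i-\mathbf1$, and the two images are comparable.

For $x\in I$, the set $\{y\in I:y\le x\}$ is connected by unit steps. Hence its image under $r$, which is $\{y\in\partial I:y\le x\}$, is nonempty and connected. These images increase with $x$, and $I$ is connected, so $\partial I$ is connected. Extend a section to $x$ by pushing forward its value at any $y\in\partial I$ below $x$. Connectedness makes the result independent of $y$. ∎

**Lemma 9.** *Let $\pi:Q'\to Q$ be a product of monotone maps between finite boxes. Let $I\subseteq Q'$ be an interval and put $J=\langle\pi I\rangle$. Then $\langle\pi\,\partial I\rangle=\partial J$.*

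*Proof.* Let $x\in\partial I$. If some $q\in J$ satisfies $q\ll\pi x$, choose $y\in I$ with $\pi y\le q$. Then $y\ll x$, a contradiction. Thus $\langle\pi\,\partial I\rangle\subseteq\partial J$.

Conversely, let $q\in\partial J$. Some minimal element $y$ of $I$ satisfies $\pi y\le q$, and $y\in\partial I$. Choose $z\in I$ minimal subject to $\pi z\ge q$. It remains to show that $z\in\partial I$.

Suppose $w\in I$ and $w\ll z$. For each $i$, convexity gives $z-e_i\in I$, so minimality gives $\pi_i(z_i-1)<q_i$. Hence $\pi w\ll q$, contradicting $q\in\partial J$. ∎

Now assume (c). An interval of $P$ contains a finite connected set with the same image under $\pi$. It also contains the hull of that set in a finite product subgrid $Q'\subset P$. By monotonicity and (2), it suffices to prove (b) for intervals $I$ of such a subgrid. We identify $Q'$ with a box and put $J=\langle\pi I\rangle$.

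Choose a walk in $\partial I$ visiting every point. Its image $\gamma$ is achronal with hull $\partial J$, by Lemma 9. Therefore
$$\operatorname{rk}_N(\gamma)\ge\operatorname{rk}_M(\partial I)\ge\operatorname{rk}_N(\partial J)=\operatorname{rk}_N(\gamma).$$

Let $s$ be a section over $I$. By Lemma 6, there is a section $s'$ over $\partial J$ such that $s-\pi^*s'$ is null over $\partial I$. Extend $s'$ to $J$ by Lemma 8. Then $s-\pi^*s'$ is null over $I$, since pairings can be evaluated on $\partial I$.

Reversing the orders and dualizing the vector spaces preserves (c). So every cosection over $I$ is likewise, up to a null element, pulled back from $J$. Hence $\operatorname{rk}_M(I)\le\operatorname{rk}_N(J)$, which proves (b). ∎

## 5. Minimal bad walks

The next proposition says that the interior of a minimal bad walk can be rerouted freely. This gives the length bound in (d). It will also let us avoid self-crossings when $d=3$.

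**Proposition 10.** *Suppose (c) fails. Then there are an interval $K\subset Q$, points $x,y\in K$, and distinct points $a,b\in Q\setminus K$ adjacent to $x,y$ respectively, with the following properties. The set $K\cup\{a,b\}$ is achronal. For every unit walk $\delta$ from $x$ to $y$ with hull $K$, the walk $a\delta b$ is bad.*

*Proof.* Let $J$ be inclusion-minimal among hulls of bad achronal walks. Every walk whose hull is a proper subset of $J$ is then good. Choose a shortest bad unit walk with hull $J$. It has at least two steps, so we can write it as $a\delta_0b$, with $\delta_0$ running from $x$ to $y$. Put
$$K=\langle\delta_0\rangle,\qquad K_a=\langle K\cup\{a\}\rangle,\qquad K_b=\langle K\cup\{b\}\rangle.$$
If $K_a=J$, then $a\delta_0$ is a shorter bad walk with hull $J$. Thus $K_a\ne J$, and similarly $K_b\ne J$. In particular, $a,b\notin K$ and $a\ne b$.

Let $\delta$ be any unit walk from $x$ to $y$ with hull $K$. The walks $\delta$, $a\delta$ and $\delta b$ are good. By Lemma 6, identify $E(\delta)=E(K)$ and $E^*(\delta)=E^*(K)$. Let $A_a,A_b\subseteq E(K)$ be the images under restriction of $S(a\delta)$ and $S(\delta b)$. Define $A'_a,A'_b\subseteq E^*(K)$ in the same way using cosections.

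*Step 1: these four subspaces do not depend on $\delta$.* Suppose $a<x$. Every cosection along $\delta$ extends to $a\delta$, so $A'_a=E^*(K)$. Consequently
$$\dim A_a=\operatorname{rk}_N(a\delta)=\operatorname{rk}_N(K_a).$$
The image of $S(K_a)$ in $E(K)$ lies in $A_a$ and has dimension at least $\operatorname{rk}_N(K_a)$. It therefore equals $A_a$. The case $a>x$ is dual, and the argument for $b$ is the same.

*Step 2: the image of $S(a\delta b)$ in $E(K)$ is $A_a\cap A_b$.* One inclusion is clear. For the other, suppose $s\in S(a\delta)$ and $\tilde s\in S(\delta b)$ have the same class. By Lemma 7, along $\delta$ we have $\tilde s-s=s'+s''$, where $s'$ and $s''$ are null, $s'$ vanishes at the first vertex, and $s''$ vanishes at the last.

The section $s+s'=\tilde s-s''$ has the given class. It agrees with $s$ at the first vertex of $\delta$ and with $\tilde s$ at the last. So it extends to $a\delta b$.

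In the same way, the image of $S^*(a\delta b)$ is $A'_a\cap A'_b$. Thus $\operatorname{rk}_N(a\delta b)$ is the rank of the pairing between $A_a\cap A_b$ and $A'_a\cap A'_b$. By Step 1, it equals $\operatorname{rk}_N(a\delta_0b)$, which exceeds $\operatorname{rk}_N(J)$. ∎

For finite $T\subset\mathbb Z^d$, let $\Gamma_T\subset\mathbb R^d$ be the graph joining adjacent points of $T$ by straight segments. The graph $\Gamma_K$ is connected. Traversing a spanning tree, with each edge used at most twice, gives a unit walk from $x$ to $y$ that visits all of $K$. The resulting bad walk has at most $2|K|$ steps. **Hence (c) and (d) are equivalent.**

## 6. Condition (b) implies (c)

**The case $d\le2$.** Here (c) always holds. For $d=1$, achronal intervals are points. On an achronal interval $J\subset\mathbb Z^2$, the function $q_1-q_2$ is injective and changes by $1$ along each edge. So the Hasse diagram of $J$ is a path, and $N|_J$ is a sum of interval modules. For an interval module, every walk is good.

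**The case $d\ge3$.** We realize a bad walk by an interval. Reparametrize the axes so that the fibres of $\pi$ are the blocks $B_q=q+[-\frac12,\frac12)^d$.

Call an injective continuous arc $c:[0,1]\to P$ *admissible* if:

- its image is an antichain;
- it lies in the interiors of blocks except at finitely many times $0<t_1<\dots<t_m<1$;
- at each such time it passes from one block to an adjacent block through the relative interior of their common facet.

Its *itinerary* is the resulting unit walk $\gamma=(q_0,\dots,q_m)$.

**Lemma 11.** *For an admissible arc with itinerary $\gamma$, there is an interval $I\subseteq P$ with $\pi I=\{q_0,\dots,q_m\}$ and $\operatorname{rk}_M(I)\ge\operatorname{rk}_N(\gamma)$.*

*Proof.* Let $C$ be the image of the arc. Put $C_j=c([t_j,t_{j+1}])$, where $t_0=0$ and $t_{m+1}=1$. Choose $\eta>0$ such that $C_j$ and $C_l$ are more than $3\eta$ apart whenever $|j-l|\ge2$.

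The sets $I_\varepsilon=\langle C+[-\varepsilon,\varepsilon]^d\rangle$ are compact intervals. As $\varepsilon\to0$, they decrease to $\langle C\rangle=C$. Moreover, $C\cap\overline{B_q}$ is the union of the $C_j$ with $q_j=q$. Compactness and the antichain property therefore give, for small $\varepsilon$:

1. each $z\in I_\varepsilon$ is within $\eta$ of some $C_j$ such that $z\in B_{q_j}$;
2. comparable points of $I_\varepsilon$ are within $\eta$ of each other.

The index $j=f(z)$ in item 1 is unique, because $q_j\ne q_{j+1}$. If $z\le z'$, then $|f(z)-f(z')|\le1$ and $q_{f(z)}\le q_{f(z')}$. So $f:I_\varepsilon\to Z_\gamma$ is monotone and $\gamma\circ f=\pi$. Apply Lemma 6. ∎

**Lemma 12.** *Let $T\subseteq Q$ be nonempty and achronal. There is a smooth antichain hypersurface $\Sigma\subset\mathbb R^d$, transverse to all coordinate hyperplanes $\{z_i=\text{const}\}$, that projects diffeomorphically onto $\mathbb R^d/\mathbb R\mathbf1$. Projection along $\mathbf1$ gives an embedding $\theta:\Gamma_T\to\Sigma$. It takes each edge $[p,q]$ to an admissible arc with itinerary $(p,q)$.*

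*Proof.* Put $h_0(z)=\max_{q\in T}\min_i(z_i-q_i)$. This function is monotone. It vanishes on $T$ by achronality, and hence on $\Gamma_T$. For large $\beta$, the function
$$h(z)=\frac1\beta\log\sum_{q\in T}\Big(\sum_i e^{-\beta(z_i-q_i)}\Big)^{-1}$$
satisfies $|h-h_0|<\frac14$ everywhere. All its partial derivatives are positive. Both $h$ and $h_0$ increase by $t$ under translation by $t\mathbf1$.

Take $\Sigma=\{h=0\}$ and $\theta(z)=z-h(z)\mathbf1$. The assertions about $\Sigma$, and the injectivity of $\theta$ on $\{h_0=0\}$, follow. On $\Gamma_T$, the map $\theta$ moves each coordinate by less than $\frac14$. Along an edge in direction $e_i$, its $i$-th coordinate has derivative $1-\partial_ih=\sum_{j\ne i}\partial_jh>0$. So the image crosses the relevant facet exactly once and meets no other facet. ∎

Suppose (c) fails, and take $K,a,b,x,y$ from Proposition 10. Apply Lemma 12 to $T=K\cup\{a,b\}$. Let $O$ be the open set formed by the interiors of the blocks $B_q$, $q\in K$, and the open facets between adjacent ones. Let $\Omega$ be the component of $\Sigma\cap O$ containing $\theta(\Gamma_K)$. It is a connected manifold of dimension $d-1\ge2$.

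Apply $\theta$ to a simple path $a,x,\dots,y,b$ in $\Gamma_T$, and round its corners. The part strictly between its first and last facet crossings lies in $\Omega$.

On a connected manifold of dimension at least two, compactly supported diffeomorphisms act transitively on tuples of distinct points of any fixed length. Use such a diffeomorphism of $\Omega$ to make the arc pass through every $\theta(q)$, $q\in K$. A small compactly supported perturbation then makes it transverse to the facets. It remains embedded and still meets the interior of every $B_q$, $q\in K$.

The arc is now admissible. Its itinerary is $a\delta b$, where $\delta$ runs from $x$ to $y$ and has vertex set $K$. Lemma 11 and Proposition 10 give an interval $I$ with
$$\operatorname{rk}_M(I)\ge\operatorname{rk}_N(a\delta b)>\operatorname{rk}_N\langle\pi I\rangle.$$
So (b) fails. **This completes the proof of Theorem 1.** ∎

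## 7. Proof of Theorem 2

Let $Z$ and $H$ be as in §3. For $\eta>0$, define the finitely presented $\mathbb R^d$-module $H_\eta(z)=H(\lfloor z/\eta\rfloor)$. Its maps from $z$ to $z+\eta\mathbf1$ vanish. So $M\oplus H_\eta\to M$ in the interleaving distance as $\eta\to0$, for every $M$. It suffices to show that a finitely presented $M'$ is not invertible if it is $\varepsilon$-interleaved with $M\oplus H_\eta$ for some $\varepsilon<\eta/2$.

Define $\iota:Z\to\mathbb R^d$ by $\iota(q)=\eta(q+\frac12\mathbf1)$. The interleaving gives maps
$$H_\eta(\iota q-\varepsilon\mathbf1)\to M'(\iota q)\to H_\eta(\iota q+\varepsilon\mathbf1),$$
natural in $q$, whose composite is the identity of $H(q)$. Thus $H|_Z$ is a summand of $\iota^*M'$.

Let $\pi',N'$ be grid data for $M'$. The map $f=\pi'\iota$ is defined because $M'$ is nonzero on $\iota Z$. Its image is achronal because $\iota Z$ is. Put $J=\langle fZ\rangle$ and $r=\operatorname{rk}_{N'}(J)$, and split $N'|_J=k_J^r\oplus N''$.

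The monodromy of $H|_Z$ is nontrivial. So it has an indecomposable summand $H_1\not\cong k_Z$, all of whose maps are isomorphisms. By Krull–Schmidt, $H_1$ is a summand of $f^*N''$.

Let $\gamma$ be the image of the walk going once around $Z$. Then $\operatorname{rk}_{N''}(\gamma)>0$, so $\operatorname{rk}_{N'}(\gamma)>r$. By Theorem 1, $M'$ is not invertible. ∎

## 8. Proof of Theorem 3

For fixed $d$, the grid $Q$ has polynomial size, and $N$ is computable in polynomial time. By (d), non-invertibility is certified by a walk of polynomial length. Linear algebra verifies the certificate. So the problem is in coNP.

For hardness, let $V$ be a vector space with subspaces $W,L_0,\dots,L_n$, where $n\ge3$. Define $N$ on $Q=\{0,\dots,n+1\}^2\times\{0\}^{d-2}$ to be:

- $W$ at the origin;
- $V$ on the connected region $R=\{0<q_1+q_2<n\}$;
- $V/L_j$ at $u_j=(j,n-j,0,\dots,0)$;
- zero elsewhere.

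The maps are the natural ones. A presentation of $M=\pi^*N$ is computable in polynomial time. Since $d\ge3$, every walk in $Q$ is achronal. For a set $U$ of indices, write $L_U=\sum_{j\in U}L_j$ and $W_U=\sum_{j\in U}(W\cap L_j)$.

**Claim.** *$M$ is invertible if and only if $W\cap L_U=W_U$ for all $U$.*

Assume these equalities, and let $\gamma$ be a unit walk. If it visits a point with $q_1+q_2>n$, it is good with rank zero. Otherwise let $U$ index the points $u_j$ that it visits. Every functional on $V$ killing $L_U$ gives a cosection over $\langle\gamma\rangle$.

If $\gamma$ avoids the origin, every vector of $V$ gives a section over $\langle\gamma\rangle$. Each cosection along $\gamma$ is a single functional on $V$ killing $L_U$. So both ranks equal $\dim V/L_U$.

If $\gamma$ visits the origin, every vector of $W$ gives a section over $\langle\gamma\rangle$. Each cosection along $\gamma$ induces the same functional on $W$ at every position, and this functional kills $W_U$. Evaluating the pairing at the origin gives
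$$\operatorname{rk}_N(\gamma)\le\dim W/W_U=\dim W/(W\cap L_U)\le\operatorname{rk}_N\langle\gamma\rangle.$$
So all walks are good.

Conversely, suppose $W_U\subsetneq W\cap L_U$. Let $\gamma$ go from the origin to $u_j$ and back along a monotone path, for each $j\in U$, and then tour $R$. A functional on $W$ killing $W_U$ extends to a cosection along $\gamma$. On the $j$-th excursion use an extension to $V$ that kills $L_j$, and on the tour use any extension. Hence $\operatorname{rk}_N(\gamma)\ge\dim W/W_U$.

A cosection over $\langle\gamma\rangle$ is constant on $R$ and kills $L_U$. So $\operatorname{rk}_N\langle\gamma\rangle\le\dim W/(W\cap L_U)$, and $\gamma$ is bad. Theorem 1 now proves the claim.

Take a CNF formula with variables $x_1,\dots,x_p$ and $m\ge1$ clauses. After adding a unit clause in a new variable, we may assume that $p\ge2$ and that no literal occurs in every clause. Let $V$ have basis $c_1,\dots,c_m,z_1,\dots,z_p$. Put
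$$e=c_1+\dots+c_m,\qquad W=\operatorname{span}(e,z_1,\dots,z_p).$$
Index the subspaces $L_j$ by the $2p$ literals. Set $w_{x_i}=z_i$, $w_{\neg x_i}=e-z_i$, and
$$L_\ell=kw_\ell+\operatorname{span}\{c_h:\ell\text{ occurs in clause }h\}.$$

Then $W\cap L_\ell=kw_\ell$. The space $W\cap L_U$ is $W_U+ke$ if $U$ meets every clause, and is $W_U$ otherwise. Also, $e\in W_U$ exactly when $U$ contains two complementary literals. By the claim, $M$ is non-invertible exactly when the formula is satisfiable. ∎

The same $N$ also defines a two-parameter module, which is always invertible. So the word "achronal" cannot be removed from Theorem 1.

## 9. Proof of Theorem 4

Let $F_2$ be the free group of rank two. Mihailova [Mi] proved that $F_2\times F_2$ has a finitely generated subgroup $G$ with undecidable membership problem. Embed $F_2\times F_2$ block-diagonally in $\mathrm{SL}_4(\mathbb Z)$.

Since $F_2\times F_2$ has trivial centre, an element of it lies in $\mathbb Q^\times G$ only if it lies in $G$. The matrix $g_0=\operatorname{diag}(2,1,1,1)$ does not lie in $\mathbb Q^\times G$, because $2$ is not a fourth power in $\mathbb Q$.

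**The modules.** The set $\{q\in\mathbb Z^3:q_1+q_2+q_3\in\{0,1\}\}$ is achronal, and all its subsets are convex. Its adjacency graph projects along $\mathbf1$ to the plane honeycomb.

Take a large patch of hexagons. Choose two vertices $a,b$ of coordinate sum $0$, far from each other and from the boundary. Delete two of the three neighbours of each. Call the remaining vertex set $T$, and put $K=T\setminus\{a,b\}$. Then $\Gamma_K$ is connected. The vertices $a<x$ and $b<y$ are leaves of $\Gamma_T$, lying in different bounded faces of $\Gamma_K$.

The fundamental group of $\Gamma_K$ is free on loops around the bounded faces. For a large enough patch, it therefore has a surjection onto $G$ that kills the loop around the face containing $b$.

Put $V=\operatorname{Mat}_4(\mathbb Q)$ at every point of $K$. Let the edges of a spanning tree act by the identity. Let the other edges act by left multiplications by elements of $G$ that realize this surjection as monodromy. Transport along a walk in $K$ from $x$ to $y$ is then multiplication by an element of $G$, and every element of $G$ occurs.

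For an invertible matrix $g$, put the line spanned by the identity matrix at $a$, and the line $\mathbb Qg$ at $b$, each with its inclusion into $V$. There are no commutativity conditions to check. Regard $T$ as a subset of $\mathbb Z^3\times\{0\}^{d-3}$ and extend by zero. Making the result constant on the blocks $B_q$ gives a finitely presented $\mathbb R^d$-module $M_g$. After a fixed translation, its grades are integers.

We show that, for $g\in F_2\times F_2$, the modules $M_g$ and $M_{g_0}$ have the same GRI if and only if $g\notin G$.

**Suppose $g\notin G$.** We need only consider intervals $I$ in the common support. If $I$ avoids $B_b$, the two restrictions are equal. If $I$ avoids $B_a$, right multiplication by $g^{-1}g_0$ is an isomorphism between them.

Otherwise, $I$ contains a walk from $B_a$ to $B_b$ whose intermediate points lie over $K$. A section with initial value $\lambda\cdot\mathrm{Id}$ is transported to $\lambda g'$ for some $g'\in G$. This lies in $\mathbb Qg$, or in $\mathbb Qg_0$, only if $\lambda=0$. So both modules have rank zero on $I$.

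**Suppose $g\in G$.** Work in $\mathbb R^3\times\{0\}^{d-3}$, and use the plane $\Sigma$, the embedding $\theta$ and the open set $\Omega$ from §6. The edge maps define a local system on $\Omega$.

Let $Y\subset\Omega$ be a thin closed regular neighbourhood of $\theta(\Gamma_K)$ that meets each of the two leaf edges in one segment. Those edges enter $Y$ at points $y_a,y_b$ on different boundary circles. The circle $\Lambda$ through $y_b$ has trivial monodromy.

Choose an immersed arc in $Y$ from $y_a$ to $y_b$ with transport $g$. Take it to meet the boundary only at its ends and to have finitely many transverse double points. We remove these by the standard finger move.

Consider the last passage of the arc through a double point. The final segment $\sigma$ from there to $y_b$ has no further crossings. Replace a short piece of the other strand at this double point by a detour along the boundary of a thin neighbourhood of $\sigma\cup\Lambda$. This removes one crossing and creates none. Up to homotopy, it inserts a conjugate of $\Lambda^{\pm1}$, so the transport remains $g$.

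After finitely many moves the arc is embedded. Attach the outer parts of the two leaf edges, and make the arc transverse to the facets. It is now admissible.

Along its itinerary, the interior maps are isomorphisms that carry the line at $a$ onto the line at $b$. So the zigzag has rank $1$. Lemma 11 gives an interval $I$ meeting both $B_a$ and $B_b$ with $\operatorname{rk}_{M_g}(I)\ge1$. As shown above, $\operatorname{rk}_{M_{g_0}}(I)=0$.

An algorithm for equality of GRIs would therefore decide membership in $G$. ∎
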